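\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\def\R{\mathbb{R}}
\def\eps{\varepsilon}
\def\CGN{C_{\rm GN}}
\def\CHGN{C_{\rm HGN}}
\def\CLT{C_{\rm LT}}
\def\CHLT{C_{\rm HLT}}
\allowdisplaybreaks

\title[Strong--coupling limit of the Lieb--Thirring constant]{A short proof of the strong--coupling limit of the Lieb--Thirring constant for interacting systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
K\"ogler and Nam proved that, for particles with kinetic energy $(-\Delta)^s$, repulsion $\lambda|x-y|^{-2s}$ and no symmetry condition, the Lieb--Thirring constant tends to the Gagliardo--Nirenberg constant as $\lambda\to\infty$. We give a short proof for all $d\ge1$ and $s>0$, by localizing each particle at the scale of the distance to its nearest neighbor. The same argument covers the Hardy operator, and it shows that for $s\le1$ the limit is reached at a finite value of $\lambda$.
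\end{abstract}
\maketitle

\section{Introduction}

The Lieb--Thirring inequality \cite{LT75,LT76} bounds the kinetic energy of fermions from below by a local functional of their density. For a normalized wave function $\Psi\in L^2(\R^{dN})$, let
$$
\rho_\Psi(x):=\sum_{i=1}^N\int_{\R^{d(N-1)}}|\Psi(x_1,\dots,x_{i-1},x,x_{i+1},\dots,x_N)|^2\prod_{j\ne i}dx_j .
$$
If $\Psi$ is antisymmetric, then
\begin{equation}\label{eq:LT}
\Big\langle\Psi,\sum_{i=1}^N-\Delta_{x_i}\Psi\Big\rangle\ge K_d\int_{\R^d}\rho_\Psi^{1+2/d}
\end{equation}
with $K_d>0$ independent of $N$. The case $N=1$ is a Gagliardo--Nirenberg inequality, which expresses the uncertainty principle. The uniformity in $N$ comes from the exclusion principle, and it fails for product states $u^{\otimes N}$. Lieb and Thirring conjectured that for $d=1,2$ the best constant $K_d$ is the one-body constant. Read and Schulz \cite{RS26} recently proved this for $d=1$.

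A repulsive interaction can take the place of antisymmetry. Lundholm, Portmann and Solovej \cite{LPS15} for $s=1$, and Lundholm, Nam and Portmann \cite{LNP16} for all $s>0$, proved that
\begin{equation}\label{eq:LT-int}
\Big\langle\Psi,\Big(\sum_{i=1}^N(-\Delta_{x_i})^s+\sum_{1\le i<j\le N}\frac{\lambda}{|x_i-x_j|^{2s}}\Big)\Psi\Big\rangle\ge\CLT(s,d,\lambda)\int_{\R^d}\rho_\Psi^{1+2s/d}
\end{equation}
for every $\lambda>0$ and every normalized $\Psi$, with $\CLT(s,d,\lambda)>0$. It was conjectured in \cite{LNP16} that the best constant tends to the Gagliardo--Nirenberg constant as $\lambda\to\infty$. K\"ogler and Nam \cite{KN21} proved the conjecture, together with its analogue for the Hardy operator. Duong and Nam \cite{DN25} then obtained a rate of convergence, and showed that it suffices to keep the interaction of each particle with its nearest neighbor.

Both proofs follow the method of Lundholm and Solovej \cite{LS13}, in which space is decomposed according to the mass of $\rho_\Psi$. To keep the sharp constant, they use a stopping time construction of clusters of cubes, Sobolev estimates on these clusters, and an exclusion estimate summed over all generations of cubes. For the non-sharp inequality \eqref{eq:LT}, Nam \cite{N22} simplified the method by means of the Besicovitch covering lemma, but that argument loses a constant factor.

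In this paper we localize according to the positions of the particles, rather than their density. The exclusion principle then reduces to the fact that $N$ explicit balls are disjoint. No stopping time, cluster or Sobolev space on a domain is needed.

\section{Main results}

We define $(-\Delta)^s$ as multiplication by $|p|^{2s}$ in Fourier space, with form domain $H^s(\R^d)$. We write $\|\cdot\|$ for the $L^2$-norm and $B(x,r)$ for an open ball.

\subsection{Lieb--Thirring inequality with strong interactions}

From now on $\CLT(s,d,\lambda)$ is the largest constant for which \eqref{eq:LT-int} holds for all $N\ge2$ and all normalized $\Psi\in H^s(\R^{dN})$, and
$$
\CGN(s,d):=\inf_{\substack{u\in H^s(\R^d)\\ \|u\|=1}}\frac{\langle u,(-\Delta)^su\rangle}{\int_{\R^d}|u|^{2(1+2s/d)}} .
$$

\begin{theorem}[Strong--coupling limit]\label{thm:1}
For all $d\ge1$ and $s>0$,
$$
\lim_{\lambda\to\infty}\CLT(s,d,\lambda)=\CGN(s,d).
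$$
More precisely, there is $\lambda_0=\lambda_0(s,d)>0$ such that for all $\lambda>\lambda_0$,
\begin{equation}\label{eq:rate}
\CGN(s,d)\ge\CLT(s,d,\lambda)\ge
\begin{cases}
\CGN(s,d)&\text{if }s\le1,\\[2pt]
\big(1-(\lambda_0/\lambda)^{1/(s-1)}\big)\,\CGN(s,d)&\text{if }s>1.
\end{cases}
\end{equation}
\end{theorem}

Remarks:
\begin{itemize}
\item[1.] The limit is \cite[Theorem 1]{KN21}. Our proof uses no result from \cite{KN21}, \cite{DN25} or \cite{LNP16}.

\item[2.] The proof uses only the nearest-neighbor part of the interaction; see \eqref{eq:main}. It therefore also recovers the strong--coupling result of \cite{DN25}, where the error is a negative power of $\lambda$ for every $s$, for instance $\lambda^{-\min\{1/3,\,2/(3d)\}}$ when $s=1$. We do not know whether the rate in \eqref{eq:rate} is optimal for $s>1$.

\item[3.] For $d=s=1$, the equality $\CLT=\CGN$ for all $\lambda>0$ follows from \cite{RS26} and the Bose--Fermi correspondence, as explained in \cite[Section 2.1]{KN21}. In the other cases with $s\le1$, equality at finite coupling appears to be new.
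\end{itemize}

\subsection{Hardy--Lieb--Thirring inequality with strong interactions}

For $0<2s<d$, the sharp Hardy inequality \cite{H77} reads
\begin{equation}\label{eq:Hardy}
H:=(-\Delta)^s-\frac{\mathcal C_{s,d}}{|x|^{2s}}\ge0,\qquad
\mathcal C_{s,d}:=2^{2s}\,\frac{\Gamma((d+2s)/4)^2}{\Gamma((d-2s)/4)^2}.
\end{equation}
Define $\CHLT(s,d,\lambda)$ and $\CHGN(s,d)$ in the same way as $\CLT(s,d,\lambda)$ and $\CGN(s,d)$, with $H$ in place of $(-\Delta)^s$.

\begin{theorem}[Strong--coupling limit for the Hardy operator]\label{thm:2}
For all $0<2s<d$,
$$
\lim_{\lambda\to\infty}\CHLT(s,d,\lambda)=\CHGN(s,d).
$$
Moreover, \eqref{eq:rate} holds with $\CHLT$ and $\CHGN$ in place of $\CLT$ and $\CGN$, for a suitable $\lambda_0(s,d)$.
\end{theorem}

The limit is \cite[Theorem 2]{KN21}. Besides \eqref{eq:Hardy}, our proof needs one further published result, and only when $s>1$. This is Frank's one-body inequality \eqref{eq:Frank}, which is used in \cite{KN21} as well.

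\subsection{Proof strategy}

Let
$$
\delta_i:=\min_{j\ne i}|x_i-x_j|,\qquad q:=1+\frac{2s}{d},\qquad t:=\max\{s-1,0\},\qquad A:=(-\Delta)^s .
$$
The proof has three ingredients.

\begin{itemize}
\item We fix all particles except the $i$-th, and localize $x_i$ with a partition of unity whose length scale is a fraction of $\delta_i$. The localization error costs a multiple of $\delta_i^{-2s}$, which the interaction pays for. When $s>1$ it also costs a small part of the kinetic energy.

\item To each localized piece we apply the sharp Gagliardo--Nirenberg inequality on $\R^d$, linearized around a trial density $\sigma$. The $i$-th particle then gains $q\sigma(x_i)^{q-1}$ and loses at most $(q-1)\int_{B(x_i,\delta_i/2)}\sigma^q$, both in units of $\CGN$.

\item The balls $B(x_i,\delta_i/2)$ are disjoint in every configuration. Hence the total loss is at most $(q-1)\int\sigma^q$, whatever $N$ is. Taking $\sigma=\rho_\Psi$ gives the result.
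\end{itemize}

The individual tools are known, and our contribution is to combine them in this way. The linearization is the duality of Lieb and Thirring \cite{LT75}. Freezing particles and using the distance to the nearest one as a length scale is familiar from the stability of matter, for example \cite{LY88}. Disjoint nearest-neighbor balls go back to Onsager's electrostatic argument \cite{O39}. Partitions of unity with a slowly varying scale are standard \cite[Section 1.4]{Ho}. For IMS localization of fractional operators, see \cite{LY88,SSS10,FG16} and \cite[Lemma 14]{LNP16}.

The closest precursor of our localization estimate is due to Visconti \cite[Lemma 6]{V26}. In work on fermionic Hardy inequalities, he proved a bound of the type \eqref{eq:IMS-eps} below, for all $s>0$ and a continuous partition of unity. We prove the version we need, Lemma \ref{lem:IMS}, directly. It has no loss in the leading term, which matters for Theorem \ref{thm:2} and for the equality when $s\le1$.

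Section \ref{sec:unc} contains the one-body estimates and Section \ref{sec:exc} the exclusion principle. Theorems \ref{thm:1} and \ref{thm:2} are proved in Sections \ref{sec:p1} and \ref{sec:p2}. The letter $C$ stands for a finite constant which depends only on $d$ and $s$ and need not be the same at each occurrence. We drop $s$ and $d$ from the notation for the optimal constants.

\section{Local uncertainty}\label{sec:unc}

We measure the localization error at scale $r>0$ by the norm
$$
\|f\|_{(r)}^2:=r^{-2s}\int_{\R^d}(1+r|p|)^{2t}|\widehat f(p)|^2\,dp .
$$
For $s\le1$ this is simply $r^{-2s}\|f\|^2$.

\begin{lemma}[IMS localization at a variable scale]\label{lem:IMS}
Let $\ell:\R^d\to(0,\infty)$ be $1$-Lipschitz. There are a locally finite family of balls $B_k=B(y_k,r_k)$ and functions $0\le\chi_k\in C_c^\infty(B_k)$ such that
\begin{equation}\label{eq:scale}
\sum_k\chi_k^2=1,\qquad 2r_k\le\ell\le4r_k\ \text{ on }B_k,
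\end{equation}
and such that for every $u\in C_c^\infty(\R^d)$, with $u_k:=\chi_ku$,
\begin{equation}\label{eq:IMS}
\Big|\langle u,Au\rangle-\sum_k\langle u_k,Au_k\rangle\Big|\le C\sum_k\|u_k\|_{(r_k)}^2 .
\end{equation}
\end{lemma}

\begin{proof}
{\bf Step 1: The partition.} Choose a maximal disjoint family of balls of the form $B(y_k,\ell(y_k)/15)$, and put $r_k:=\ell(y_k)/3$. Then $2r_k\le\ell\le4r_k$ on $B_k$. We write $cB_k:=B(y_k,cr_k)$. By maximality, for every $x$ there is a $k$ with
$$
15|x-y_k|<\ell(x)+\ell(y_k)\le6r_k+|x-y_k| ,
$$
so the balls $\frac12B_k$ cover $\R^d$.

Write $k\sim l$ if $2B_k\cap2B_l\ne\emptyset$. Since $r_k<\ell<5r_k$ on $2B_k$, this implies $r_k/5<r_l<5r_k$. The disjoint balls $\frac15B_l$ with $l\sim k$ thus have radius at least $r_k/25$ and lie in $13B_k$. Hence each $k$ has at most $C$ neighbors, and the family is locally finite.

Fix $0\le\varphi\in C_c^\infty(B(0,1))$ with $\varphi=1$ on $B(0,1/2)$, and set
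$$
\varphi_k(x):=\varphi\Big(\frac{x-y_k}{r_k}\Big),\qquad\chi_k:=\varphi_k\Big(\sum_l\varphi_l^2\Big)^{-1/2}.
$$
On $B_k$ the last sum is at least $1$ and involves only $l\sim k$. Therefore $|\partial^\alpha\chi_k|\le C_\alpha r_k^{-|\alpha|}$ for every multi-index $\alpha$.

For $f,g\in C_c^\infty(\R^d)$, the IMS formula reads
$$
E(f,g):=\langle f,Ag\rangle-\sum_j\langle\chi_jf,A\chi_jg\rangle=\frac12\sum_j\big\langle f,[\chi_j,[\chi_j,A]]g\big\rangle .
$$
We have to bound the finite sum $E(u,u)=\sum_{k,l}E(\chi_ku_k,\chi_lu_l)$.

\medskip\noindent
{\bf Step 2: Neighboring balls.} We claim that
\begin{equation}\label{eq:near}
|E(\chi_ku_k,\chi_lu_l)|\le C\|u_k\|_{(r_k)}\|u_l\|_{(r_l)}\qquad\text{if }k\sim l .
\end{equation}
By scaling we may assume that $r_k=1$, so that $\|\cdot\|_{(r_l)}$ is comparable to $\|\cdot\|_{(1)}$. Only the indices $j$ with $j\sim k$ or $j\sim l$ contribute to the double commutator sum. There are at most $C$ of them, and they satisfy $1/25<r_j<25$. Thus $|\widehat{\chi_j}(a)|\le C_n(1+|a|)^{-n}$ for these $j$ and all $n$.

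Let $e_a$ be multiplication by $e^{ia\cdot x}$. Since $1+|p+a|\le(1+|p|)(1+|a|)$,
\begin{equation}\label{eq:ea}
\|e_af\|_{(1)}\le(1+|a|)^t\|f\|_{(1)} .
\end{equation}
Moreover $[e_a,[e_b,A]]=e_{a+b}\,m_{a,b}(-i\nabla)$, where
$$
m_{a,b}(p):=|p+a+b|^{2s}-|p+a|^{2s}-|p+b|^{2s}+|p|^{2s}.
$$
Put $R:=1+|a|+|b|$. If $|p|\le2R$, each of the four terms is at most $(3R)^{2s}$. If $|p|>2R$, the mean value theorem applied twice gives $|m_{a,b}(p)|\le CR^2|p|^{2s-2}$. In both cases
$$
|m_{a,b}(p)|\le CR^{2s+2}(1+|p|)^{2t}.
$$
By the Cauchy--Schwarz inequality in Fourier space and \eqref{eq:ea},
\begin{equation}\label{eq:eab}
\big|\big\langle f,[e_a,[e_b,A]]g\big\rangle\big|\le CR^{2s+2+t}\|f\|_{(1)}\|g\|_{(1)} .
\end{equation}
Now insert $\chi_j=(2\pi)^{-d/2}\int\widehat{\chi_j}(a)e_a\,da$. Since $\widehat{\chi_j}$ decays rapidly, \eqref{eq:ea} and \eqref{eq:eab} give
$$
\|\chi_jf\|_{(1)}\le C\|f\|_{(1)},\qquad\big|\big\langle f,[\chi_j,[\chi_j,A]]g\big\rangle\big|\le C\|f\|_{(1)}\|g\|_{(1)} .
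$$
These two bounds prove \eqref{eq:near}. As each index has at most $C$ neighbors, the pairs $k\sim l$ contribute at most $C\sum_k\|u_k\|_{(r_k)}^2$ in total.

\medskip\noindent
{\bf Step 3: Distant balls.} The inverse Fourier transform of $|p|^{2s}$ is a radial distribution, homogeneous of degree $-d-2s$. Away from the origin it is therefore a constant multiple of $|x|^{-d-2s}$ (the constant is zero for integer $s$). Hence, for $f,g\in C_c^\infty(\R^d)$ with disjoint supports,
$$
E(f,g)=c_{s,d}\iint\overline{f(x)}\,g(y)\,\frac{1-\sum_j\chi_j(x)\chi_j(y)}{|x-y|^{d+2s}}\,dx\,dy ,
$$
and the numerator of the fraction lies in $[0,1]$. If $k\not\sim l$, $x\in B_k$ and $y\in B_l$, then $|x-y|\ge r_k+r_l\ge(\ell(x)+\ell(y))/4$. Using $\sum_k\chi_k^2=1$ and $2|u(x)u(y)|\le|u(x)|^2+|u(y)|^2$, we obtain
\begin{align*}
\sum_{k\not\sim l}|E(\chi_k^2u,\chi_l^2u)|
&\le C\iint_{4|x-y|\ge\ell(x)+\ell(y)}\frac{|u(x)|\,|u(y)|}{|x-y|^{d+2s}}\,dx\,dy\\
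&\le C\int_{\R^d}\frac{|u|^2}{\ell^{2s}}\le C\sum_kr_k^{-2s}\|u_k\|^2\le C\sum_k\|u_k\|_{(r_k)}^2 .
\end{align*}
Together with Step 2, this proves \eqref{eq:IMS}.
\end{proof}

The next lemma brings in the sharp constant. The partition of unity no longer appears in its statement.

\begin{lemma}[Local uncertainty principle]\label{lem:unc}
Let $\ell:\R^d\to[0,\infty)$ be $1$-Lipschitz and positive almost everywhere. For all $0\le\sigma\in L^1\cap L^\infty(\R^d)$, $\eps\in(0,1)$ and $u\in H^s(\R^d)$,
\begin{multline}\label{eq:unc}
\langle u,Au\rangle+C\eps^{-t}\int_{\R^d}\frac{|u|^2}{\ell^{2s}}\\
\ge(1-\eps)\,\CGN\int_{\R^d}|u(x)|^2\Big(q\,\sigma(x)^{q-1}-(q-1)\int_{B(x,\ell(x))}\sigma^q\Big)dx .
\end{multline}
\end{lemma}

\begin{proof}
It suffices to prove \eqref{eq:unc} with $\ell+\eta$ in place of $\ell$, for all $\eta>0$. Indeed, this replacement decreases the left side, and the right side converges as $\eta\to0$ by dominated convergence. So we assume that $\inf\ell>0$. Both sides are then continuous on $H^s(\R^d)$, and we may take $u\in C_c^\infty(\R^d)$. Let $B_k$ and $u_k$ be as in Lemma \ref{lem:IMS}.

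\medskip\noindent
{\bf Step 1: Absorbing the error.} For $z\ge0$ we have $(1+z)^{2t}\le C(\eps z^{2s}+\eps^{-t})$. This is trivial for $s\le1$, and for $s>1$ it follows by distinguishing $z^2\ge1/\eps$ from $z^2<1/\eps$. Taking $z=r|p|$ gives
\begin{equation}\label{eq:absorb}
\|v\|_{(r)}^2\le C\big(\eps\langle v,Av\rangle+\eps^{-t}r^{-2s}\|v\|^2\big),\qquad v\in C_c^\infty(\R^d).
\end{equation}
We insert this in \eqref{eq:IMS}, with a small multiple of $\eps$ in place of $\eps$. By \eqref{eq:scale},
\begin{equation}\label{eq:IMS-eps}
\langle u,Au\rangle+C\eps^{-t}\int_{\R^d}\frac{|u|^2}{\ell^{2s}}\ge(1-\eps)\sum_k\langle u_k,Au_k\rangle .
\end{equation}

\medskip\noindent
{\bf Step 2: Linearization.} Suppose that $u_k\ne0$, and let $v:=u_k/\|u_k\|$. By the definition of $\CGN$ and the convexity of $z\mapsto z^q$,
\begin{equation}\label{eq:tangent}
\langle v,Av\rangle\ge\CGN\int_{B_k}|v|^{2q}\ge\CGN\int_{B_k}\big(q\,\sigma^{q-1}|v|^2-(q-1)\sigma^q\big).
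\end{equation}
For $x\in B_k$ we have $B_k\subset B(x,2r_k)\subset B(x,\ell(x))$. Multiplying \eqref{eq:tangent} by $\|u_k\|^2$, we therefore get
$$
\langle u_k,Au_k\rangle\ge\CGN\int_{\R^d}|u_k(x)|^2\Big(q\,\sigma(x)^{q-1}-(q-1)\int_{B(x,\ell(x))}\sigma^q\Big)dx .
$$
Summing over $k$ and using \eqref{eq:IMS-eps} gives \eqref{eq:unc}.
\end{proof}

\section{Local exclusion}\label{sec:exc}

The exclusion principle we need is a pointwise statement about configurations.

\begin{lemma}[Local exclusion principle]\label{lem:exc}
Let $N\ge2$ and let $x_1,\dots,x_N\in\R^d$ be distinct. For every $0\le f\in L^1(\R^d)$,
$$
\sum_{i=1}^N\int_{B(x_i,\delta_i/2)}f\le\int_{\R^d}f,\qquad\text{and}\qquad
\sum_{i=1}^N\frac1{\delta_i^{2s}}\le\sum_{1\le i<j\le N}\frac2{|x_i-x_j|^{2s}} .
$$
\end{lemma}

\begin{proof}
The balls are disjoint because $\delta_i/2+\delta_j/2\le|x_i-x_j|$ for $i\ne j$. The second bound follows from $\delta_i^{-2s}\le\sum_{j\ne i}|x_i-x_j|^{-2s}$.
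\end{proof}

\section{Proof of Theorem \ref{thm:1}}\label{sec:p1}

\begin{proof}
{\bf Step 1: Freezing the other particles.} Let $N\ge2$, let $\Psi\in H^s(\R^{dN})$ be normalized, and let $0\le\sigma\in L^1\cap L^\infty(\R^d)$ and $\eps\in(0,1)$. Fix $i$. For almost every $(x_j)_{j\ne i}$, the function $x_i\mapsto\Psi(x_1,\dots,x_N)$ belongs to $H^s(\R^d)$. We apply Lemma \ref{lem:unc} to it with
$$
\ell(x):=\frac12\min_{j\ne i}|x-x_j| ,
$$
so that $\ell(x_i)=\delta_i/2$. Integrating over the other variables and summing over $i$, we find a constant $C_0=C_0(s,d)>0$ such that
\begin{align*}
&\Big\langle\Psi,\sum_{i=1}^N\big(A_{x_i}+C_0\eps^{-t}\delta_i^{-2s}\big)\Psi\Big\rangle\\
&\quad\ge(1-\eps)\,\CGN\bigg(q\int_{\R^d}\sigma^{q-1}\rho_\Psi-(q-1)\int_{\R^{dN}}|\Psi|^2\sum_{i=1}^N\int_{B(x_i,\delta_i/2)}\sigma^q\bigg)\\
&\quad\ge(1-\eps)\,\CGN\bigg(q\int_{\R^d}\sigma^{q-1}\rho_\Psi-(q-1)\int_{\R^d}\sigma^q\bigg).
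\end{align*}
The last step uses the first bound of Lemma \ref{lem:exc} and $\|\Psi\|=1$.

\medskip\noindent
{\bf Step 2: Lower bound.} Take $\sigma:=\min\{\rho_\Psi,M\}$. The last bracket is then at least $\int\sigma^q$. Letting $M\to\infty$ gives
\begin{equation}\label{eq:main}
\Big\langle\Psi,\sum_{i=1}^N\big(A_{x_i}+C_0\eps^{-t}\delta_i^{-2s}\big)\Psi\Big\rangle\ge(1-\eps)\,\CGN\int_{\R^d}\rho_\Psi^{q}.
\end{equation}
Put $\lambda_0:=2C_0$. By the second bound of Lemma \ref{lem:exc},
$$
\CLT(\lambda)\ge(1-\eps)\,\CGN\qquad\text{whenever }\lambda\ge\lambda_0\eps^{-t}.
$$
Let $\lambda>\lambda_0$. If $s\le1$, then $t=0$ and we let $\eps\to0$. If $s>1$, we take $\eps=(\lambda_0/\lambda)^{1/(s-1)}$. This proves the lower bound in \eqref{eq:rate}.

\medskip\noindent
{\bf Step 3: Upper bound.} This direction is known \cite[Proposition 10]{LNP16}, and we include the argument for completeness. Let $u,v\in C_c^\infty(\R^d)$ be normalized, with $v$ supported in $\{|x|>1\}$. For $L>0$ consider
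$$
\Psi(x_1,x_2):=u(x_1)\,L^{-d/2}v(x_2/L).
$$
Its kinetic energy is $\langle u,Au\rangle+L^{-2s}\langle v,Av\rangle$, and $\rho_\Psi\ge|u|^2$. For large $L$ we have $|x_1-x_2|\ge L/2$ on the support of $\Psi$, so the interaction energy is at most $\lambda(L/2)^{-2s}$. Letting $L\to\infty$ gives
$$
\CLT(\lambda)\le\frac{\langle u,Au\rangle}{\int_{\R^d}|u|^{2q}} .
$$
Since $C_c^\infty(\R^d)$ is dense in $H^s(\R^d)$, which embeds continuously in $L^{2q}(\R^d)$, the infimum of the right side over $u$ is $\CGN$. This proves \eqref{eq:rate}, and the limit follows.
\end{proof}

\section{Proof of Theorem \ref{thm:2}}\label{sec:p2}

We use the following result of Frank \cite[Theorem 1.2]{F09}, which extends an inequality of Solovej, S\o rensen and Spitzer \cite{SSS10}. If $0<\tau<s<d/2$, then
\begin{equation}\label{eq:Frank}
\langle v,(-\Delta)^\tau v\rangle\le C_{d,s,\tau}\,\langle v,Hv\rangle^{\tau/s}\,\|v\|^{2(1-\tau/s)},\qquad v\in C_c^\infty(\R^d).
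\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:2}]
{\bf Step 1: Local uncertainty for the Hardy operator.} We show that Lemma \ref{lem:unc} holds with $(H,\CHGN)$ in place of $(A,\CGN)$. Its proof uses four properties of $A$: continuity of the quadratic form on $H^s(\R^d)$, and the bounds \eqref{eq:IMS}, \eqref{eq:absorb} and \eqref{eq:tangent}. We check them for $H$.

Continuity follows from $0\le H\le A$. The bound \eqref{eq:tangent} holds for $(H,\CHGN)$ by the definition of $\CHGN$. Since $\sum_k|u_k|^2=|u|^2$, the Hardy potential drops out of the localization error:
$$
\langle u,Hu\rangle-\sum_k\langle u_k,Hu_k\rangle=\langle u,Au\rangle-\sum_k\langle u_k,Au_k\rangle .
$$
So \eqref{eq:IMS} holds for $H$, with the same partition of unity.

It remains to check \eqref{eq:absorb} for $H$. If $s\le1$, it follows from $H\ge0$. If $s>1$, then
$$
\|v\|_{(r)}^2\le Cr^{-2s}\|v\|^2+Cr^{-2}\langle v,(-\Delta)^tv\rangle .
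$$
By \eqref{eq:Frank} with $\tau=t=s-1$ and Young's inequality,
\begin{align*}
r^{-2}\langle v,(-\Delta)^tv\rangle&\le C\big(\eps\langle v,Hv\rangle\big)^{t/s}\big(\eps^{-t}r^{-2s}\|v\|^2\big)^{1/s}\\
&\le C\big(\eps\langle v,Hv\rangle+\eps^{-t}r^{-2s}\|v\|^2\big),
\end{align*}
as required.

\medskip\noindent
{\bf Step 2: Conclusion.} Steps 1 and 2 of Section \ref{sec:p1} use only Lemmas \ref{lem:unc} and \ref{lem:exc}. They therefore give \eqref{eq:main}, and the lower bound in \eqref{eq:rate}, for $H$ and $\CHGN$. Step 3 applies to the same trial state, because $H$ scales like $A$ under dilations and its form is continuous on $H^s(\R^d)$. Hence $\CHLT(\lambda)\le\CHGN$ for all $\lambda>0$, and the proof is complete.
\end{proof}

\end{document}
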